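\documentclass{LMCS}
\usepackage{amsmath,amssymb,enumerate}

\def\C{\mathcal{C}}
\def\B{\mathcal{B}}
\def\Op{\mathcal{L}}
\def\Prob{\mathcal{P}}
\def\Pr{\mathrm{Pr}}
\def\QQ{\mathbb{Q}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\phi{\varphi}
\def\st{\mathrm{st}}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\word{\mathrm{word}}

\begin{document}
\title[Exact Model Checking of CTMCs Using E-Functions]{Exact Model Checking of Continuous-Time Markov Chains Using E-Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aziz, Sanwal, Singhal and Brayton proved in 1996 that one can decide whether a continuous-time Markov chain (CTMC) satisfies a formula of continuous stochastic logic (CSL). For richer formalisms, such as the reward logic CSRL, time-bounded metric temporal logic and time-bounded multi-clock timed automata, the available algorithms are approximate, and cannot tell whether a probability equals its threshold. We prove that exact model checking is decidable for all of these, and for a monadic second-order logic that combines them. No number-theoretic conjecture is needed.

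The probabilities involved are in general not finite sums of exponentials, so the Lindemann--Weierstrass theorem no longer applies. We show that they are values of \emph{E-functions} whose differential equations can be computed. A theorem of Andr\'e then provides the equality test. The method also decides time- and reward-bounded properties of infinite-state pushdown CTMCs, which include quasi-birth--death processes.

For CSL itself we give complexity bounds. Exact model checking lies in the counting hierarchy when until formulas have bounded length, and in exponential space in general.
\end{abstract}

\maketitle

\section{Introduction}

Requirements on the performance and reliability of a system are commonly stated as bounds on probabilities in a continuous-time Markov chain (CTMC). The logic CSL expresses such bounds by formulas $\Prob_{\trianglelefteq p}(\phi)$, where $\phi$ is an until formula with time constraints. Aziz \emph{et al.}~\cite{Aziz} showed that the truth of these formulas is decidable. Baier \emph{et al.}~\cite{BHHK03} gave an efficient approximation algorithm for binary until. Zhang, Jansen, Nielson and Hermanns~\cite{ZJNH} extended it to multiple until and repaired a flaw in the decidability proof.

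Approximation alone does not decide $\Prob_{\trianglelefteq p}(\phi)$. If the probability $\Pr_s(\phi)$ equals $p$, no precision is high enough, and in a nested formula one wrong verdict can change the outer probability by a large amount. Decidability therefore requires an equality test. For CSL there is one, because $\Pr_s(\phi)$ is a finite sum $\sum_i\eta_ie^{\delta_i}$ with algebraic $\eta_i,\delta_i$, and the Lindemann--Weierstrass theorem says when such a sum is rational.

Specification languages have since grown well beyond CSL. The logic CSRL~\cite{CSRL} bounds accumulated rewards, as in ``with probability at least $0.9$, the job finishes within $10$ hours and uses at most $3$ units of energy''. Metric temporal logic (MTL) and timed automata constrain the distances between events~\cite{CDKM11,CHKM11}, and duration properties compare the times spent in different states~\cite{CDKM13}. All of these have approximation algorithms. To our knowledge, exact decidability has not been established for any of them, even on a bounded time interval, apart from special cases such as one clock. With rewards, the argument for CSL fails already for two states, where Bessel functions appear (Example~\ref{ex:bessel}).

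In this paper we prove that exact model checking is decidable for a logic that contains CSRL and the time-bounded versions of the other formalisms (Theorem~\ref{thm:decidable}). Its path formulas are monadic second-order sentences. They may bound any number of nonnegative rewards at any time, measure distances between time points before a horizon $T$, and impose linear constraints on the durations up to $T$. For time-bounded formulas that do not measure distances, the result extends to infinite-state pushdown CTMCs (Theorem~\ref{thm:pushdown}).

We replace sums of exponentials by values of Siegel's \emph{E-functions}. Distances are first removed by running the unit time slices of the chain side by side in a product CTMC. We then sort the steps of the uniformized chain into finitely many types. The discrete part of the formula gives a rational series that counts steps by type. The reward constraints give a polyhedron for the total time spent in each type, and its moments give further rational series. Pairing these series amounts to taking a diagonal, and a diagonal satisfies a computable differential equation. This exhibits $\Pr_s(\phi)$ as the value of an E-function at $1$ (Theorem~\ref{thm:char}), and such values can be compared exactly.

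We also bound the complexity of the original problem of Aziz \emph{et al.} With all numbers in binary, exact CSL model checking is in the counting hierarchy for until formulas of bounded length, and in exponential space in general (Theorem~\ref{thm:complexity}).

\subsubsection*{Overview of the article.}
Section~\ref{sec:prelim} defines the models and the logic. Section~\ref{sec:evalues} introduces E-values. The product CTMC is built in Section~\ref{sec:product}, and Section~\ref{sec:char} proves that the probabilities are E-values. Section~\ref{sec:mc} contains the decidability and complexity results. Sections~\ref{sec:related} and~\ref{sec:concl} review earlier work and list what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Markov Chains}

\begin{defi}
A \emph{CTMC} $\C=(S,\mathbf R,L)$ consists of a finite set $S$ of states, rates $\mathbf R:S\times S\to\QQ_{\ge0}$ with $\mathbf R(s,s)=0$, and a labeling $L:S\to2^{AP}$. A \emph{reward} is a function $r:S\to\QQ$.
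\end{defi}

A self-loop can be simulated by two copies of a state. Since labels may be added freely, we use any set of states as an atomic proposition. A \emph{path} is a right-continuous function $\sigma:[0,\infty)\to S$ with finitely many jumps in each bounded interval, and $\Pr_s^\C$ is the usual measure on paths from $s$. The reward accumulated up to time $t$ is
\[
Y_r(t)=\int_0^t r(\sigma(u))\,du .
\]
In particular $Y_1(t)=t$. We may change the unit of time by a rational factor, rescaling rates, rewards and time constants accordingly.

\subsubsection*{Uniformization.}
Choose the unit so that all exit rates are at most $1$. Let $\mathbf Q$ be the generator and $\mathbf P=\mathbf I+\mathbf Q$. Let $s_0s_1\ldots$ be a run of the discrete-time chain $\mathbf P$ from $s_0=s$. Independently, let $0=t_0<t_1<\ldots$ have independent exponential increments of mean $1$. The path that equals $s_i$ on $[t_i,t_{i+1})$ has law $\Pr_s^\C$. We call this interval the $i$-th \emph{step}.

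\subsection{Monadic Continuous Stochastic Logic (MCSL)}

State formulas $\Phi$ and path formulas $\phi$ are given by
\begin{align*}
\Phi&::=a\mid\neg\Phi\mid\Phi\wedge\Phi\mid\Prob_{\trianglelefteq p}(\phi)\\
\phi&::=\Phi(x)\mid x<y\mid x\in X\mid y=x+d<T\mid Y_r(x)+Y_{r'}(T)<c\\
&\qquad\mid\neg\phi\mid\phi\wedge\phi\mid\exists x\,\phi\mid\exists X\,\phi .
\end{align*}
Here $a\in AP$ and ${\trianglelefteq}\in\{<,\le,\ge,>\}$. The constants $p,c,d,T$ are rational, with $d,T>0$. The reward $r$ is nonnegative, while $r'$ may take both signs. In $\Prob_{\trianglelefteq p}(\phi)$, the formula $\phi$ has no free variables and uses one value of $T$, its \emph{horizon}. We call $y=x+d<T$ a \emph{shift} and $Y_r(x)+Y_{r'}(T)<c$ a \emph{budget}.

Point variables range over all of $[0,\infty)$. Set variables range over subsets of $[0,\infty)$ with finitely many boundary points in each bounded interval. The atom $\Phi(x)$ means $\sigma(x)\models\Phi$, and $s\models\Prob_{\trianglelefteq p}(\phi)$ means $\Pr_s(\phi)\trianglelefteq p$. A path sentence is \emph{flat} if its state subformulas are atomic.

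Non-strict bounds are definable. For $c\ge0$, we have $Y_r(x)\le c$ iff $Y_r(y)<c$ for all $y<x$ with $r(\sigma(y))>0$. So we can write $x\in I$ and $Y_r(x)\in I$ for every interval $I$ with rational or infinite endpoints.

\begin{exa}\label{ex:logics}
(1) With $x_0=0$, the sentence
\[
\exists x_1\le\dots\le x_{k-1}\Big(\Phi_k(x_{k-1})\wedge\bigwedge_{0<i<k}\big(x_i\in I_i\wedge Y_r(x_i)\in I'_i\wedge\forall y\in[x_{i-1},x_i)\ \Phi_i(y)\big)\Big)
\]
is the multiple until of CSL if all $I_i'=[0,\infty)$. For $k=2$ it is the until of CSRL. The intervals may be unbounded, and further rewards can be added. The next operator is definable because the first jump time is.

(2) Budgets with $r=0$ express linear constraints on the times spent in the various states up to $T$.

(3) Shifts express MTL on $[0,T)$. They also express acceptance on $[0,T)$ by a nondeterministic timed automaton with any number of clocks, with set variables recording the locations and the resets. Both translations are standard~\cite{ORW}. \qed
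\end{exa}

\subsection{Automata for Signals}

A \emph{signal} is a function $\tau$ from $[0,\infty)$ to a finite alphabet, with finitely many discontinuities in each bounded interval. Let $0=p_0<p_1<\ldots$ tend to infinity and include all discontinuities. If $\tau$ is right-continuous, we call $\tau(p_0)\tau(p_1)\ldots$ a \emph{code} of $\tau$. The following fact is known~\cite{Rab}, and we recall the argument.

\begin{lem}\label{lem:automaton}
Given a flat sentence without shifts and budgets, one can construct a deterministic Muller automaton that accepts a code of a right-continuous signal iff the signal satisfies the sentence.
\end{lem}
\begin{proof}
Code an arbitrary signal by the pairs formed by its value at $p_i$ and its value on $(p_i,p_{i+1})$. Every infinite word of pairs is a code, and signals with a common code are isomorphic. Treat point variables as singleton sets. By induction, the codes of the models of a formula form an effectively $\omega$-regular language. This is clear for atoms and Boolean connectives. A word codes a model of $\exists X\,\psi$ iff replacing each letter $(a,b)$ by some $(a,b)(b,b)^n$ turns it into the projection of a code of a model of $\psi$. A B\"uchi automaton can guess this replacement. Finally, restrict to letters $(a,a)$ and determinize.
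\end{proof}

\section{E-Values}\label{sec:evalues}

This section describes the class of numbers that will contain our probabilities. We write $|k|$ for the sum of the coordinates of a vector $k$, and use the multi-index notation $k!$ and $x^k$.

\begin{defi}[E-value]
An \emph{E-function} is a series $f(z)=\sum_n a_nz^n/n!$ with $a_n\in\QQ$ such that
\begin{enumerate}[(1)]
\item $\Op f=0$ for some nonzero differential operator $\Op\in\QQ[z][d/dz]$;
\item for some integer $C\ge1$ and all $n$, we have $|a_n|\le C^{n+1}$ and $C^{n+1}a_n\in\ZZ$.
\end{enumerate}
The number $f(1)$ is an \emph{E-value}. To \emph{compute} it means to produce $\Op$, $C$ and an algorithm for the $a_n$.
\end{defi}

These series are special cases of Siegel's E-functions~\cite{Siegel}. For rational $q$, both $q$ and $e^q$ are E-values. Sums and products of E-values can be computed: condition (2) is preserved by the binomial theorem, and operators for $f+g$ and $fg$ are found by linear algebra~\cite{Stanley}.

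\subsection{Comparing E-Values}

We use one result from transcendence theory.

\begin{thm}[Andr\'e~\cite{Andre}; see {\cite[Thms.~2.1 and~2.5]{Beukers}}]\label{thm:andre}
Let $f\ne0$ be an E-function with $f(1)=0$, and let $\Op$ be a nonzero operator of least order with $\Op f=0$. Then every solution of $\Op y=0$ near $z=1$ is holomorphic and vanishes at $1$.
\end{thm}

The next lemma also follows from the more general algorithm of Adamczewski and Rivoal~\cite{AR}. We give a direct proof.

\begin{lem}[Sign test]\label{lem:sign}
Given an E-value $f(1)$, one can decide whether it is negative, zero or positive.
\end{lem}
\begin{proof}
The bound $C$ lets us approximate $f(1)$ to any precision, which eventually reveals a nonzero sign. In parallel, we search for a certificate of $f(1)=0$.

A nonzero operator $\Op$ of order $m$ has at each point $\xi$ a nonzero \emph{indicial polynomial} $\chi$ of degree at most $m$. It is defined by $\Op(z-\xi)^\nu=\chi(\nu)(z-\xi)^{\nu+h}+(\text{higher terms})$, with $h$ independent of $\nu$. The order of vanishing at $\xi$ of a nonzero holomorphic solution is a root of $\chi$.

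A certificate is a nonzero $\Op\in\QQ[z][d/dz]$ with $\Op f=0$ whose indicial polynomial at $1$ does not have the root $0$. Its existence implies $f(1)=0$. It can be checked: we can compute the coefficients of $\Op f$ and an equation for $\Op f$, and the indicial polynomial of that equation at $0$ bounds how many coefficients must be inspected.

Conversely, suppose $f(1)=0$. If $f=0$, take $\Op=1$. Otherwise take an operator of least order $m$, which may be chosen over $\QQ$. By Theorem~\ref{thm:andre}, it has $m$ holomorphic solutions with distinct positive orders of vanishing at $1$. These orders are all the roots of $\chi$, so the operator is a certificate.
\end{proof}

\subsection{E-Values from Polytopes}

Call a series $W=\sum_kw(k)u^k\in\QQ[[u_1,\dots,u_m]]$ \emph{admissible} if it is algebraic over $\QQ(u)$ and, for some integer $C\ge1$, satisfies $|w(k)|\le C^{|k|+1}$ and $C^{|k|+1}w(k)\in\ZZ$. It is given by $C$, a nonzero polynomial equation and an algorithm for $w$. Rational functions whose denominator is nonzero at the origin are admissible. Admissible series are effectively closed under sums, products and the operations
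\begin{equation}\label{eq:ops}
W\mapsto W|_{u_i=0},\qquad W\mapsto (W-W|_{u_i=0})/u_i .
\end{equation}
For the first of these, divide the equation by the largest possible power of $u_i$ before substituting.

The \emph{diagonal} of $W$ is $\sum_nw(n,\dots,n)z^n$. We use the following theorem, whose proof is constructive. Explicit bounds are given in~\cite{CCMZ}.

\begin{thm}[Lipshitz~\cite{Lipshitz}]\label{thm:lip}
The diagonal of an algebraic power series over $\QQ$ satisfies a nonzero linear differential equation with coefficients in $\QQ[z]$. Such an equation can be computed from a polynomial equation for the series.
\end{thm}

A set is \emph{polyhedral} if it is defined by a Boolean combination of linear inequalities with rational coefficients.

\begin{lem}\label{lem:polytope}
Given an admissible series $W$ in $m$ variables and a bounded polyhedral set $K\subseteq\RR_{\ge0}^m$, one can compute
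\[
V=\sum_{k\in\NN^m}w(k)\int_K\frac{x^k}{k!}\,e^{-|x|}\,dx
\]
as an E-value.
\end{lem}
\begin{proof}
For $m=0$, $V$ is rational. Otherwise triangulate and discard null sets, so that $K$ is a simplex with rational vertices $v_0,\dots,v_m$. Put $\bar x=(x,-|x|)\in\RR^{m+1}$ and $\bar W=W/(1-u_{m+1})=\sum_k\bar w(k)u^k$. Expanding $e^{-|x|}$ gives the absolutely convergent series
\[
V=\sum_{k\in\NN^{m+1}}\bar w(k)\int_K\frac{\bar x^k}{k!}\,dx .
\]
Let $B(u)=\prod_{i=0}^m(1-\langle u,\bar v_i\rangle)^{-1}=\sum_kb(k)u^k$. Write $\bar x=\sum_i\lambda_i\bar v_i$ in barycentric coordinates. Over the standard simplex, $\int\lambda^a\,d\lambda=a!/(|a|+m)!$. Hence
\[
\int_K\frac{\langle u,\bar x\rangle^n}{n!}\,dx=\frac{m!\,\mathrm{vol}(K)}{(n+m)!}\sum_{|a|=n}\ \prod_{i=0}^m\langle u,\bar v_i\rangle^{a_i}.
\]
Comparing coefficients of $u^k$ gives $\int_K\bar x^k/k!\,dx=m!\,\mathrm{vol}(K)\,b(k)/(|k|+m)!$, a known formula~\cite{Baldoni}. Therefore
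\[
V=m!\,\mathrm{vol}(K)\sum_n\frac{a_n}{(n+m)!},\qquad\text{where }a_n=\sum_{|k|=n}\bar w(k)\,b(k).
\]

Let $U=u_1\cdots u_{m+1}$ and
\[
F(z,u)=\bar W(zU/u_1,\dots,zU/u_{m+1})\,B(u).
\]
The substituted monomials are algebraically independent, so $F$ is admissible. The coefficient of $(zU)^n$ in $F$ is $a_n$. Thus the $a_n$ satisfy the bounds required of an E-function. By Theorem~\ref{thm:lip}, they also satisfy a computable linear recurrence with polynomial coefficients. The numbers $a_n/(n+m)!$ then satisfy one too. So $\sum_na_nz^{n+m}/(n+m)!$ is an E-function, and $V$ is a rational multiple of its value at $1$.
\end{proof}

\section{Product CTMC}\label{sec:product}

We now eliminate shifts. Ouaknine, Rabinovich and Worrell~\cite{ORW} do this for satisfiability by stacking unit intervals on top of one another. We show that a stacked path can be generated by another CTMC.

Let $\phi$ be a flat sentence. Choose the unit of time so that its horizon $T$ and all its shift constants are integers.

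\begin{defi}[Product CTMC]
The CTMC $\C^\otimes$ has state set $S^{T+1}$. Its components, numbered $0,\dots,T$, move independently with the rates of $\C$. A path $\rho=(\rho_0,\dots,\rho_T)$ of $\C^\otimes$ determines a path $\hat\rho$ of $\C$ by
\[
\hat\rho(i+t)=\rho_i(t)\quad(i<T,\ 0\le t<1),\qquad\hat\rho(T+t)=\rho_T(t)\quad(t\ge0).
\]
\end{defi}

\begin{thm}[Shift elimination]\label{thm:product}
For each $\vec s=(s_0,\dots,s_T)$ one can construct a flat sentence $\phi_{\vec s}$ over $\C^\otimes$, with horizon $1$ and without shifts, such that
\[
\Pr^\C_{s_0}(\phi)=\sum_{s_1,\dots,s_T\in S}\Pr^{\C^\otimes}_{\vec s}(\phi_{\vec s}).
\]
\end{thm}
\begin{proof}
We first construct a shift-free $\phi'$ with $\rho\models\phi'$ iff $\hat\rho\models\phi$. Represent a time $x$ as $i_x+x'$, where $i_x\in\{0,\dots,T\}$, and $x'<1$ if $i_x<T$. A quantifier $\exists x$ becomes a disjunction over $i_x$ followed by $\exists x'$. A set variable $X$ becomes $T+1$ set variables $X_0,\dots,X_T$. The atoms are translated as follows.
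\begin{itemize}
\item $a(x)$ says that component $i_x$ satisfies $a$ at time $x'$, and $x\in X$ becomes $x'\in X_{i_x}$.
\item $x<y$ becomes $x'<y'$ if $i_x=i_y$, and the truth value of $i_x<i_y$ otherwise.
\item $y=x+d<T$ becomes $x'=y'$ if $i_y=i_x+d<T$, and false otherwise.
\item Let $r^{(i)}$ be the reward $r$ applied to component $i$. The budget $Y_r(x)+Y_{r'}(T)<c$ becomes $Y_{r^{(i_x)}}(x')+Y_{r''}(1)<c$, where $r''=\sum_{i<i_x}r^{(i)}+\sum_{i<T}r'^{(i)}$.
\end{itemize}
Let $\phi_{\vec s}$ be the conjunction of $\phi'$ and the conditions $\rho_i(1)=s_{i+1}$ for $i<T$. These are expressible, since $1$ is the least point violating the budget $x<1$.

Apply the Markov property at times $1,\dots,T$. The law of $\sigma$, restricted to the event that $\sigma(i)=s_i$ for all $i\le T$, equals the law of $\hat\rho$ under $\Pr^{\C^\otimes}_{\vec s}$, restricted to the event that $\rho_i(1)=s_{i+1}$ for all $i<T$. Summing over $s_1,\dots,s_T$ proves the claim.
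\end{proof}

\section{Characterizing the Probability $\Pr_s(\phi)$}\label{sec:char}

This section proves our central result.

\begin{thm}\label{thm:char}
For every CTMC, state $s$ and flat sentence $\phi$, the probability $\Pr_s(\phi)$ is an E-value, and it can be computed.
\end{thm}

By Theorem~\ref{thm:product} we may assume that $\phi$ has no shifts. We uniformize as in Section~\ref{sec:prelim}. Let the budgets of $\phi$ be
\[
Y_{r_j}(x)+Y_{r'_j}(T)<c_j\qquad(j\in J).
\]
We include $x<T$ among them, as budget $0$. Let $\beta(t)\subseteq J$ be the set of budgets that hold at $x=t$. Since $r_j\ge0$, the function $\beta$ is right-continuous and non-increasing. We can read $\phi$ as a sentence without budgets about the signal $t\mapsto(\sigma(t),\beta(t))$. Let $\B$ be its automaton from Lemma~\ref{lem:automaton}.

\subsection{Types of Steps}

A pair $(s,\beta)$ is \emph{active} if $r_j(s)>0$ for some $j\in\beta$, and \emph{idle} otherwise. Every pair with $0\in\beta$ is active.

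\begin{defi}[Type]
A \emph{type} is a tuple $\gamma=(s;\beta_0,\dots,\beta_m;\beta')$ with $s\in S$ and $J\supseteq\beta_0\supsetneq\dots\supsetneq\beta_m\supseteq\beta'$, where $\beta'=\beta_0$ if $(s,\beta_0)$ is idle. We put
\[
\st(\gamma)=s,\quad\inn(\gamma)=\beta_0,\quad\out(\gamma)=\beta',\quad\word(\gamma)=(s,\beta_0)\cdots(s,\beta_m).
\]
The type is \emph{active} if $(s,\beta_0)$ is, and \emph{crossing} if $\inn(\gamma)\ne\out(\gamma)$.

A \emph{typing} of a state sequence $s_0s_1\ldots$ is a sequence of types $\gamma_0\gamma_1\ldots$, only finitely many of them active, with $\st(\gamma_i)=s_i$, $0\in\inn(\gamma_0)$ and $\out(\gamma_i)=\inn(\gamma_{i+1})$. It is \emph{accepted} if $\B$ accepts $\word(\gamma_0)\word(\gamma_1)\ldots$
\end{defi}

The \emph{true type} of step $i$ consists of $s_i$, the successive values of $\beta$ on $[t_i,t_{i+1})$, and $\beta(t_{i+1})$. Almost surely the true types form a typing. Indeed, if $r_j(s_i)>0$ for infinitely many $i$, then almost surely $Y_{r_j}$ is unbounded and $j$ eventually leaves $\beta$. So each $j$ makes only finitely many steps active. The word of the true typing is a code of $(\sigma,\beta)$. Hence $\phi$ holds iff the true typing is accepted.

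Consider any typing and an active type $\gamma$. Let $n_\gamma$ be the number of steps of type $\gamma$, and $\ell_\gamma$ their total length. The \emph{support} of the typing is the set of active types with $n_\gamma>0$.

\begin{exa}
Let $r(a)=1$ and $r(b)=0$. Take the budgets $x<2$ and $Y_r(x)<1$, numbered $0$ and $1$. Suppose the first three steps are in $a,b,a$ and have lengths $0.6$, $0.9$, $3$. Their true types are
\[
(a;\{0,1\};\{0,1\}),\qquad(b;\{0,1\};\{0,1\}),\qquad(a;\{0,1\},\{0\},\emptyset;\emptyset).
\]
All later steps are idle. Any typing with this support is the true one iff its three total lengths satisfy $\ell_1<1$, $\ell_2<1$ and $\ell_1+\ell_2+\ell_3>2$. \qed
\end{exa}

\subsection{The Lengths of the Steps}

The example is typical: whether a typing is true depends only on its support and its total lengths. Fix an integer $M>T$ such that $r_j(s)M>c_j+T\max|r'_j|$ whenever $r_j(s)>0$.

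\begin{lem}\label{lem:lengths}
For each set $G$ of active types one can compute a polyhedral set $K_G\subseteq\RR_{>0}^G$ with the following properties.
\begin{enumerate}[\em(1)]
\item A typing with support $G$ is the true one iff $(\ell_\gamma)_{\gamma\in G}\in K_G$.
\item On $K_G$, we have $\ell_\gamma<M$ for every non-crossing $\gamma$.
\item For crossing $\gamma$, replacing a value $\ell_\gamma>M$ by another value above $M$ does not affect membership in $K_G$.
\end{enumerate}
\end{lem}
\begin{proof}
In a typing with support $G$, each crossing type of $G$ occurs once. These types form a chain $\gamma^1,\dots,\gamma^h$ with $\out(\gamma^i)=\inn(\gamma^{i+1})$. Since only finitely many steps are active, $0\in\inn(\gamma^1)\setminus\out(\gamma^h)$. For every other $\gamma\in G$, the set $\inn(\gamma)$ is some $\inn(\gamma^i)$ or is $\out(\gamma^h)$. If $G$ does not have this shape, put $K_G=\emptyset$.

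For crossing $\gamma$, write $\gamma'\prec\gamma$ if $\inn(\gamma')\supsetneq\inn(\gamma)$, or if $\gamma'$ is non-crossing and $\inn(\gamma')=\inn(\gamma)$. This says exactly that the steps of type $\gamma'$ precede the step of type $\gamma$. For a reward $r$ put
\[
A_r(\gamma)=\sum_{\gamma'\in G,\ \gamma'\prec\gamma}r(\st(\gamma'))\,\ell_{\gamma'} .
\]
If $j\in\inn(\gamma)$, earlier idle steps contribute nothing to $Y_{r_j}$. So $A_{r_j}(\gamma)$ is the value of $Y_{r_j}$ at the start of the step of type $\gamma$.

Let $\gamma^*$ be the crossing type with $0\in\inn(\gamma^*)\setminus\out(\gamma^*)$. All steps before it are active, so it starts at time $t^*=A_1(\gamma^*)$. Put
\[
O_j=A_{r'_j}(\gamma^*)+r'_j(\st(\gamma^*))\,(T-t^*).
\]
Define $K_G$ by the following conditions.
\begin{enumerate}[(a)]
\item $t^*<T\le t^*+\ell_{\gamma^*}$.
\item $\inn(\gamma^1)=\{j\in J\mid O_j<c_j\}$.
\item For each crossing $\gamma=(s;\beta_0,\dots,\beta_m;\beta')\in G$, the function
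\[
y\mapsto\{j\in\beta_0\mid A_{r_j}(\gamma)+r_j(s)\,y+O_j<c_j\}
\]
takes exactly the values $\beta_0,\dots,\beta_m$ on $[0,\ell_\gamma)$, and the value $\beta'$ at $\ell_\gamma$.
\item $\sum_{\gamma\in G}r_j(\st(\gamma))\,\ell_\gamma+O_j<c_j$ for all $j\in\out(\gamma^h)$.
\end{enumerate}
These are formulas of linear real arithmetic in the $\ell_\gamma$. By quantifier elimination, $K_G$ is polyhedral and computable. Under (a), we have $O_j=Y_{r'_j}(T)$ and $|O_j|\le T\max|r'_j|$.

(1) The true typing clearly satisfies (a)--(d). Conversely, assume them. By (b), $\beta(0)=\inn(\gamma^1)$. Suppose $\beta$ equals $\inn(\gamma^i)$ at the end of the step of type $\gamma^{i-1}$, or at time $0$ if $i=1$. It is contained in $\inn(\gamma^i)$ from then on, so during the step of type $\gamma^i$ it is the function in (c). That function starts at $\inn(\gamma^i)$, so $\beta$ was constant in between. Thus all types up to $\gamma^i$ are true, and $\beta$ equals $\out(\gamma^i)$ at the end of that step. After $\gamma^h$, condition (d) keeps $\beta$ constant forever.

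(2) Choose $j\in\inn(\gamma)$ with $r_j(\st(\gamma))>0$. Use (c) at $y=0$ for the next crossing type, or (d) if there is none. This gives $r_j(\st(\gamma))\,\ell_\gamma+O_j<c_j$, so $\ell_\gamma<M$.

(3) Take a point of $K_G$ with $\ell_\gamma>M$. By (a), $\gamma\not\prec\gamma^*$. So $t^*$ and the $O_j$ do not involve $\ell_\gamma$, and (a) and (b) survive the replacement. For $y\ge M$, the function in (c) for $\gamma$ is constant and contains no $j$ with $r_j(\st(\gamma))>0$. So (c) for $\gamma$ survives, and $r_j(\st(\gamma))=0$ for all $j\in\out(\gamma)$. Consequently $\ell_\gamma$ has coefficient zero in all the remaining conditions.
\end{proof}

\subsection{The Numbers of Steps}

Let $w(n)$ be the expected number of accepted typings of the random sequence $s_0s_1\ldots$ whose vector of counts is $n=(n_\gamma)$. This quantity does not involve the lengths of the steps.

\begin{lem}\label{lem:weights}
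The series $W=\sum_nw(n)u^n$ is a computable rational function over $\QQ$ whose denominator is nonzero at the origin. In particular, it is admissible.
\end{lem}
\begin{proof}
A \emph{configuration} is a triple $\kappa=(s,\beta,q)$, where $q$ is a state of $\B$. If $(s,\beta)$ is idle, the type of the step is forced. With probability $\mathbf P(s,s')$ the configuration moves to $(s',\beta,q')$, where $q'$ is the successor of $q$ on the letter $(s,\beta)$. Make the active configurations absorbing. This defines a finite Markov chain with rational transition probabilities.

Let $\mathbf H(\kappa,\kappa')$ be the probability of being absorbed in $\kappa'$ when starting in $\kappa$. Let $\eta(\kappa)$ be the probability of staying idle forever while meeting the Muller condition of $\B$. Both are probabilities of reaching certain bottom components, so they are rational and computable.

For an active type $\gamma$, define a matrix $\mathbf N_\gamma$. If $\word(\gamma)$ leads $\B$ from $q$ to $q'$, its entry from $(\st(\gamma),\inn(\gamma),q)$ to $(s',\out(\gamma),q')$ is $\mathbf P(\st(\gamma),s')$. All other entries are zero. Let $\alpha$ be the indicator vector of the configurations $(s_0,\beta,q_{\mathrm{in}})$ with $0\in\beta$, where $q_{\mathrm{in}}$ is the initial state of $\B$.

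The expected number of accepted typings whose active types are $\gamma_1,\dots,\gamma_m$, in this order, is $\alpha\,\mathbf H\mathbf N_{\gamma_1}\cdots\mathbf H\mathbf N_{\gamma_m}\,\eta$. Therefore
\[
W=\alpha\Big(\mathbf I-\sum_\gamma u_\gamma\mathbf H\mathbf N_\gamma\Big)^{-1}\eta . \qedhere
\]
\end{proof}

\subsubsection*{Proof of Thm.~\ref{thm:char}}
Condition on the state sequence. It has countably many typings. The events that a given one is true are disjoint, and one of them occurs almost surely. (This also shows that $\phi$ defines a measurable event.)

Take a typing with support $G$ and counts $n_\gamma=k_\gamma+1$ for $\gamma\in G$. Its total lengths $\ell_\gamma$ are independent, with Erlang densities $x^{k_\gamma}e^{-x}/k_\gamma!$. Write $w_G(k)$ for the value of $w$ at these counts. By Lemma~\ref{lem:lengths}(1) and Tonelli's theorem,
\begin{equation}\label{eq:main}
\Pr_s(\phi)=\sum_G\ \sum_{k\in\NN^G}w_G(k)\int_{K_G}\frac{x^k}{k!}\,e^{-|x|}\,dx .
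\end{equation}
The series $W_G=\sum_kw_G(k)u^k$ is obtained from $W$ by the operations \eqref{eq:ops}. By Lemma~\ref{lem:weights} it is admissible.

Split $K_G$ according to the set $\Lambda$ of crossing types with $x_\gamma>M$. By Lemma~\ref{lem:lengths}(2) and (3), each piece has the form $K\times(M,\infty)^\Lambda$, where $K$ is bounded and polyhedral. A crossing type occurs only once, so only terms with $k_\gamma=0$ for all $\gamma\in\Lambda$ contribute. Integrating over the coordinates in $\Lambda$ gives a factor $e^{-M|\Lambda|}$. What remains is the sum of Lemma~\ref{lem:polytope}, for the set $K$ and the series $W_G$ with $u_\gamma=0$ for $\gamma\in\Lambda$. So \eqref{eq:main} is a finite sum of products of computable E-values. \qed

\section{Model Checking Algorithm}\label{sec:mc}

\subsection{Model Checking MCSL is Decidable}

\begin{thm}\label{thm:decidable}
Given a CTMC, a state $s$ and an MCSL state formula $\Phi$, it is decidable whether $s\models\Phi$.
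\end{thm}
\begin{proof}
Compute the set of states satisfying each state subformula, from the inside out. Only $\Prob_{\trianglelefteq p}(\phi)$ needs attention. Replace the state subformulas of $\phi$ by the sets already computed, so that $\phi$ becomes flat. For each state $s$, compute the E-value $\Pr_s(\phi)-p$ by Theorem~\ref{thm:char} and determine its sign by Lemma~\ref{lem:sign}.
\end{proof}

\begin{cor}
Exact model checking of CTMCs is decidable for
\begin{enumerate}[\em(1)]
\item CSRL, also with multiple until and several rewards;
\item MTL formulas and nondeterministic multi-clock timed automata on a bounded time interval;
\item time-bounded reachability under linear constraints on durations.
\end{enumerate}
Polynomial equations and inequalities over $\QQ$ between the probabilities of such path properties are decidable as well.
\end{cor}
\begin{proof}
Use Example~\ref{ex:logics}. The steady-state operator of CSRL only requires comparing rational numbers. For (3), make the target states absorbing with reward zero. The last claim holds because E-values form a ring.
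\end{proof}

\subsection{Why E-Functions Are Needed}

\begin{exa}\label{ex:bessel}
Take two states $a,b$, with rate $1$ in both directions, and start in $a$. Let $\phi$ say that at least half of the time interval $[0,2]$ is spent in $a$.

Let $N_a$ be the number of jumps out of $a$ during the first unit of time spent in $a$, and define $N_b$ likewise. These are independent Poisson variables of mean $1$. The property holds iff $a$ collects one unit of time before $b$ does, that is, iff $N_a\le N_b$. By symmetry,
\[
\Pr_a(\phi)=\frac12+\frac{e^{-2}}2\sum_n\frac1{(n!)^2}=\frac12+\frac{e^{-2}}2\,I_0(2),
\]
where $I_0$ is the modified Bessel function (compare~\cite{Pedler}).

The differential equation of $I_0$ is irreducible. So $I_0(2z)$, its derivative and any distinct exponentials $e^{\delta z}$ with $\delta\in\overline{\QQ}$ are linearly independent over $\overline{\QQ}(z)$. Their values at $1$ are then linearly independent over $\overline{\QQ}$ by~\cite[Cor.~1.4]{Beukers}. Hence $\Pr_a(\phi)$ is not a finite sum $\sum_i\eta_ie^{\delta_i}$ with algebraic $\eta_i,\delta_i$. \qed
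\end{exa}

\subsection{Infinite-State Chains}

A \emph{pushdown CTMC} has finitely many control states and stack symbols, and finitely many rules $pX\to p'\omega$ with rational rates, where $\omega$ consists of at most two symbols. It starts with a single symbol on the stack, and the stack never becomes empty. Labels and rewards depend only on the \emph{head}, that is, on the control state and the top symbol. With a stack used as a counter, this includes quasi-birth--death processes and hence queues such as $M/M/c$. A sentence is \emph{time-bounded} if all its point quantifiers are restricted to $x<T$.

\begin{thm}\label{thm:pushdown}
For a pushdown CTMC and a flat time-bounded sentence $\phi$ without shifts, $\Pr(\phi)$ is a computable E-value. Hence $\Pr(\phi)\trianglelefteq p$ is decidable.
\end{thm}
\begin{proof}
We follow Section~\ref{sec:char}, with $S$ the set of heads. Uniformization applies because the exit rates are bounded. Redefine $\beta(t)=\emptyset$ for $t\ge T$, which does not affect $\phi$, and allow only types whose nonempty sets all contain $0$. The active steps are now those that start before $T$.

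Lemma~\ref{lem:lengths} still holds, with $\gamma^h=\gamma^*$. In its condition (c) we add the requirement $A_1(\gamma)+y<T$ to the definition of the set, and (d) becomes void. So it suffices to show that $W$ is admissible.

Acceptance of a typing does not depend on its idle tail. Call a state of $\B$ \emph{good} if $(s,\emptyset)^\omega$ is accepted from it, for one fixed head $s$. Add the current set $\beta$ and the state of $\B$ to the control state. Each move now selects an active type $\gamma$ that matches the head and $\beta$. If $\out(\gamma)\ne\emptyset$, the move applies a rule of the uniformized chain, and its weight is $u_\gamma$ times the probability of the rule. Otherwise the run stops, with weight $u_\gamma$ if $\B$ is then in a good state and weight $0$ if not. The series $W$ is the total weight of the stopping runs, summed over the initial sets $\beta$.

For an extended head $pX$, let $[pXp']$ be the total weight of the runs that end by emptying the stack $X$ in control state $p'$. Let $[pX]$ be the total weight of the runs that stop before it is emptied. As for probabilistic pushdown automata~\cite{KEM}, splitting off the first move gives polynomial equations for these series. For instance, a move $pX\to p_1YZ$ of weight $\pi u_\gamma$ contributes
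\[
\pi u_\gamma\sum_{p_2}[p_1Yp_2][p_2Zp']\ \text{ to }[pXp'],\qquad
\pi u_\gamma\Big([p_1Y]+\sum_{p_2}[p_1Yp_2][p_2Z]\Big)\ \text{ to }[pX].
\]
The system has the form $y-\sum_\gamma u_\gamma F_\gamma(y)=0$, with polynomial maps $F_\gamma$ over $\QQ$. Its Jacobian determinant $\Delta$ equals $1$ at $u=0$. The solutions with $\Delta\ne0$ form a zero-dimensional set over $\QQ(u)$, and our series are among them. So they are algebraic, and elimination yields their equations.

Finally, $w(n)$ is a sum of exponentially many products of at most $|n|$ rule probabilities. This gives an algorithm for $w$ and the constant $C$.
\end{proof}

Shifts cannot be allowed in this theorem.

\begin{prop}
For one-counter CTMCs and flat time-bounded sentences with shifts, it is undecidable whether $\Pr(\phi)>0$.
\end{prop}
\begin{proof}
Take a two-counter machine. After an initial wait, the chain guesses a sequence of transitions from the initial to the halting state, and checks it on the first counter. It then empties its counter and waits. Next it guesses another such sequence and checks it on the second counter. Each guessed transition occupies one holding period, labeled by the transition and a parity bit.

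Let $T=2$. The sentence says that both checks succeed, the first within $[0,1)$ and the second within $[1,2)$. It also says that $x\mapsto x+1$ sends the starting points of the periods of the first sequence into the periods of the second, exactly one into each, and that the transitions match. If this holds, the two sequences are equal and the machine halts. Conversely, a halting run makes the sentence true for a nonempty open set of jump times, which has positive probability.
\end{proof}

\subsection{Complexity of Exact CSL Model Checking}

The search in Lemma~\ref{lem:sign} gives no time bound. For CSL it can be replaced by an explicit estimate, which we obtain from Hermite's method~\cite{Hermite}. All numbers are written in binary.

\begin{lem}[Separation]\label{lem:sep}
Let $A\in\QQ^{n\times n}$ and $u,v\in\QQ^n$ have total encoding length $N$. If $\theta=u^{\mathsf T}e^Av$ is nonzero, then $|\theta|\ge2^{-2^{N^{O(1)}}}$.
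\end{lem}
\begin{proof}
For a polynomial $f$, put $F=f+f'+f''+\cdots$. Then $(e^{-x}F)'=-e^{-x}f$, and so
\begin{equation}\label{eq:hermite}
F(0)\,\theta-u^{\mathsf T}F(A)\,v=u^{\mathsf T}A\int_0^1e^{(1-t)A}f(tA)\,dt\ v .
\end{equation}
Let $\chi$ be the characteristic polynomial of $A$, and let $d$ be the number of its distinct roots. For an integer $K\ge1$ and $0\le i<d$, put $f_i=x^i\chi^K$, with corresponding sums $F_i$.

We claim that $u^{\mathsf T}F_i(A)v\ne0$ for some $i$. Let $F$ be a complex linear combination of the $F_i$. At a root of $\chi$ of multiplicity $\mu$, the derivative of $e^{-x}F$ vanishes to order at least $\mu K$. If $F$ vanishes at all roots of $\chi$, it therefore has at least $nK+d>\deg F$ zeros with multiplicity, so $F=0$. The $d$ polynomials $F_i$ are linearly independent, so some combination $F$ satisfies $F(\lambda)=e^\lambda$ at every root $\lambda$. Then $e^{-x}F-1$ vanishes at each root to at least its multiplicity, and $F(A)=e^A$. Since $\theta\ne0$, the claim follows. Fix such an $i$.

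For $l<K$ we have $f_i^{(l)}(A)=0$, because $\chi$ divides $f_i^{(l)}$. For $l\ge K$, differentiating $l$ times multiplies each coefficient by a multiple of $K!$. Also $\deg f_i\le2nK$. Clearing denominators, we find an integer $B=2^{N^{O(1)}}$, independent of $K$, with $\|A\|\le B$ and the following properties:
\begin{itemize}
\item $|u^{\mathsf T}F_i(A)v|\ge K!/B^K$;
\item the right side of \eqref{eq:hermite}, for $f=f_i$, has absolute value at most $e^BB^K$;
\item $|F_i(0)|\le(2nK)!\,B^K$.
\end{itemize}
Take $K=16B^2$. Then $K!/B^K\ge(2eB)^K$ and $e^BB^K\le(eB)^K$. So \eqref{eq:hermite} gives $|F_i(0)\,\theta|\ge1$, and hence $|\theta|\ge1/((2nK)!\,B^K)$.
\end{proof}

\begin{thm}[Complexity]\label{thm:complexity}
For each fixed $k$, exact model checking of CSL formulas whose until operators have at most $k$ operands is in the counting hierarchy $\mathrm{CH}\subseteq\mathrm{PSPACE}$. For unrestricted CSL it is in $\mathrm{EXPSPACE}$.
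\end{thm}
\begin{proof}
We first show that the sign of $\theta=u^{\mathsf T}e^Av$ can be computed in $\mathrm{CH}$. Truncate $\sum_lu^{\mathsf T}A^lv/l!$ after $2^{N^{O(1)}}$ terms, so that the error is less than half the bound of Lemma~\ref{lem:sep}. Comparing the result with plus and minus half that bound determines the sign, including the case $\theta=0$.

After clearing denominators, each $u^{\mathsf T}A^lv$ has a straight-line program of polynomial size, by repeated squaring. So its bits are computable in $\mathrm{CH}$~\cite{ABKM}. It remains to form exponentially long sums and products and to compare integers. These operations are in uniform $\mathrm{TC}^0$~\cite{HAB}. As in~\cite{ABKM}, such circuits can be evaluated in $\mathrm{CH}$ on exponentially long inputs whose bits are computable in $\mathrm{CH}$.

Now let $\phi$ be a flat until formula with $k$ operands. Along a path, record the set of indices $i$ for which $x_1,\dots,x_{i-1}$ in Example~\ref{ex:logics}(1) can already be chosen consistently with the path so far. Here $i=k$ means that $\phi$ is already satisfied. Between consecutive interval endpoints, this set changes only at jumps, by a rule that does not depend on time. At an endpoint it is updated by a fixed map. Pairing the set with the current state, we obtain, as in~\cite{ZJNH},
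\[
\Pr_s(\phi)=\alpha\,e^{A_1}U_1\cdots e^{A_h}U_h\,b,\qquad h\le2k .
\]
All matrices and vectors are rational, of dimension at most $2^k|S|$. The vector $b$ contains the reachability probabilities after the last endpoint.

This expression is a rational linear form in the entries of $e^{A_1}\otimes\dots\otimes e^{A_h}=e^{A'}$, where $A'$ is the Kronecker sum of the $A_i$. Let $A$ be block diagonal, with one copy of $A'$ for each of its columns and one zero block of size $1$. Then $\Pr_s(\phi)-p=u^{\mathsf T}e^Av$ for suitable rational $u,v$. The size of these data, and the time to construct them, is polynomial for fixed $k$ and exponential in general. Evaluating a nested formula takes polynomially many such sign tests, which gives both bounds.
\end{proof}

\section{Related Work}\label{sec:related}

The closest exact result is the decidability theorem for CSL~\cite{Aziz}, as corrected in~\cite{ZJNH}. Theorem~\ref{thm:decidable} contains it. We are not aware of an earlier complexity bound for the exact problem. The polynomial bounds of~\cite{BHHK03,ZJNH} concern approximation. For continuous-time Markov decision processes, Majumdar \emph{et al.}~\cite{MSS} decide time-bounded reachability assuming Schanuel's conjecture. Our results are unconditional but do not cover nondeterministic choice in the model.

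CSRL was introduced by Baier \emph{et al.}~\cite{CSRL}. Numerical methods for accumulated rewards have long combined uniformization with the joint distribution of the step lengths~\cite{SG,Sericola}, and Eqn.~\eqref{eq:main} belongs to this tradition. We add the treatment of arbitrary monadic properties, and the observation that the resulting infinite sum comes from a diagonal and can therefore be compared exactly.

Single-clock deterministic timed automata reduce to linear equations over transient probabilities~\cite{DHS,CHKM11}. For several clocks, Chen \emph{et al.}~\cite{CHKM11} give integral equations, and Fu~\cite{Fu} gives an approximation algorithm. Chen \emph{et al.} approximate the probabilities of time-bounded MTL formulas and timed automata in~\cite{CDKM11}, and of linear duration properties in~\cite{CDKM13}. Remke \emph{et al.}~\cite{RHC} give numerical algorithms for CSL on quasi-birth--death processes.

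The stacking in Section~\ref{sec:product} is due to~\cite{ORW}. The theory behind the sign test is due to Andr\'e~\cite{Andre}, Beukers~\cite{Beukers}, and Adamczewski and Rivoal~\cite{AR}. We know of no earlier use of it in probabilistic model checking.

\section{Conclusion}\label{sec:concl}

The exact decidability that Aziz \emph{et al.} found for CSL extends to rewards, durations, time-bounded metric specifications and pushdown chains. In each case the probability is the value of a computable E-function.

Several questions remain. We have no complexity bound once rewards are present. An explicit analogue of Lemma~\ref{lem:sep} for the E-values of Lemma~\ref{lem:polytope} would provide one. For CSL we have proved upper bounds only, and we do not know whether the exact problem is solvable in polynomial time. Finally, our proof needs the budgets to be monotone in time. It does not cover requirements such as ``the battery never runs empty'', where a reward of both signs is tested at every instant.

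\end{document}
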